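\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\LIM}{LIM}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ve}{\varepsilon}

\begin{document}
\sloppy
\title{The Newman--Shapiro problem below the critical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in sufficiently many variables the Newman--Shapiro problem has a negative answer even for functions of subcritical growth. There is an entire function of quadratic type strictly less than that allowed in the Fock space whose polynomial multiples are not dense among its entire multiples in the space. In one variable this is known to be impossible. Furthermore, in every dimension, approximation does hold for such functions if the multiple in question has a certain polynomial decay.
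\end{abstract}

\maketitle

\section{Introduction and the main results}

Let $\EE$ be the space of entire functions on $\CC^n$, let $\PP$ be the space of polynomials, and let
$$
\FF=\Bigl\{F\in\EE:\|F\|^2=\int_{\CC^n}|F(z)|^2e^{-\pi|z|^2}\,dm(z)<\infty\Bigr\}
$$
be the Fock space. Denote by $\EE_{2,\eta}$ the class of $F\in\EE$ such that
$$
\limsup_{|z|\to\infty}\frac{\log|F(z)|}{|z|^2}\le\eta .
$$
The type $\pi/2$ is critical: $\EE_{2,\eta}\subset\FF\subset\EE_{2,\pi/2}$ for $\eta<\pi/2$.

Suppose that $e^{\lambda\cdot z}F\in\FF$ for all $\lambda\in\CC^n$. In 1966, D.~J.~Newman and H.~S.~Shapiro \cite{NS} asked whether the operator $M_F$ of multiplication by $F$, with its maximal domain, has the same adjoint as its restriction to the span of the exponentials. The latter adjoint is denoted by $F^*(d/dz)$. They related this to the question whether the subspace
$$
[F]_\FF=\overline{\Span}\{pF:p\in\PP\}
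=\overline{\Span}\{e^{\lambda\cdot z}F:\lambda\in\CC^n\}
$$
coincides with $\EE F\cap\FF$. (The two spans are equal by the proof of \cite[Lemma 4.1]{BB}.)

Yu.~Belov and A.~Borichev \cite[Theorem 1.2]{BB}, developing an idea from \cite{Bor}, answered these questions in the negative. Given $\rho<2$, they constructed $F$ on $\CC$ such that $hF\in\FF$ for all $h$ of order at most $\rho$, but $[F]_\FF\ne\EE F\cap\FF$. Their function has critical type. They also proved that for $n=1$ the answer is positive if the type of $F$ is small enough. Recently, S.~Hou and L.~Zhao \cite{HZ} extended this to all $F\in\EE_{2,\eta}$, $\eta<\pi/2$, again for $n=1$. Thus, in one variable every counterexample has critical type.

The original problem is posed on $\CC^n$, and it is natural to expect the same threshold there. Our main result shows that this is false.

\begin{theorem}\label{T1}
There exist $n_0$ and $\eta<\pi/2$ such that for every $n\ge n_0$ one can find entire functions $F\in\EE_{2,\eta}$ and $G$ on $\CC^n$ with $G,GF\in\FF$ and
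$$
GF\notin[F]_\FF .
$$
\end{theorem}

Here $hF\in\FF$ for every $h$ of order less than $2$, and even for every $h$ of order $2$ and small type. Since $G$ is in the domain of $M_F$, the exponentials do not span a core for $M_F$, and $M_F^*\ne F^*(d/dz)$.

In the example of \cite{BB}, the function $|GF|e^{-\pi|z|^2/2}$ decays faster than any power of $|z|$. Below the critical type this cannot happen.

\begin{theorem}\label{T2}
Let $n\ge1$, $\eta<\pi/2$, $F\in\EE_{2,\eta}$, $G\in\EE$. If
$$
|G(z)F(z)|\lesssim(1+|z|)^{-s}e^{\pi|z|^2/2},\qquad z\in\CC^n,
$$
for some $s>n$, then $GF\in[F]_\FF$.
\end{theorem}

The number $n_0$ given by our proof is large, and we do not compute it. We do not know whether Theorem~\ref{T1} holds with $n_0=2$, nor how small $\eta$ can be.

Let us describe the construction. On the plane with small discs of summable radii removed, bounded analytic functions have a ``value at infinity'' given by a finite measure on the boundary. This phenomenon was studied by L.~Zalcman \cite{Z}. We use a periodic version of such a functional and apply it to $W/G$, $W\in\EE$, on a complex surface in $\CC^n$. The difficulty is to make $G$ grow like $e^{c|z|^2}$ along the surface and still be almost constant on large balls centered close to the removed set. Two devices achieve this. The first is a holomorphic version of Assouad's snowflake embedding \cite{A} for a quotient of the Heisenberg group. It lets $\log|G|$ increase along a set on which its gradient is negligible, as in Whitney's example \cite{W}. The second is a map from the Fermat sextic to an elliptic curve which extends to a family of nearby curves. Its ramification makes the removed discs small.

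The paper is organized as follows. Section~\ref{S2} reduces Theorem~\ref{T1} to the construction of $G$. Sections~\ref{S3} and~\ref{S4} deal with the two devices just mentioned, and Section~\ref{S5} with an extension operator. Theorem~\ref{T1} is proved in Section~\ref{S6}. Theorem~\ref{T2} is proved in Section~\ref{S7}, independently of the rest, by a $\bar\partial$ method going back to B.~A.~Taylor \cite{T}.

\subsection*{Notations}
The letters $c$ and $C$ denote small and large positive constants which may change from line to line. We write $U\lesssim V$ for $U\le CV$, and $U\asymp V$ for $U\lesssim V\lesssim U$. The open ball with center $z$ and radius $r$ is $B(z,r)$.

\section{A sufficient condition for non-approximation}\label{S2}

\begin{lemma}\label{L1}
Let $G\in\EE$, let $K\subset\CC^n$ be closed, and suppose that
\begin{equation}\label{crit}
|G(z)|\le C|G(b)|e^{C|z-b|^2},\quad |G(b)|\ge ce^{c|b|^2},
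\qquad b\in K,\ z\in\CC^n .
\end{equation}
Suppose that a finite complex measure $\mm$ on $K$ satisfies $\mm(K)\ne0$ and $\int(p/G)\,d\mm=0$, $p\in\PP$. Then, after a dilation of $G$, there exist $\eta<\pi/2$ and $F\in\EE_{2,\eta}$ such that $G,GF\in\FF$ and $GF\notin[F]_\FF$.
\end{lemma}

\begin{proof}
Dilating $G$, $K$ and $\mm$, we may assume that $|G(z)|\le C|G(b)|e^{|z-b|^2/2}$. In particular, $G\in\FF$. Let $\{b_j\}$ be a maximal $D$-separated subset of $K$, with $D$ large. Set
$$
m_j=\Bigl(\int e^{-|b-b_j|}\,d|\mm|(b)\Bigr)^{1/2},\quad
c_j=\frac{m_j}{|G(b_j)|},\quad
F(z)=\sum_jc_je^{\pi z\cdot\bar b_j-\pi|b_j|^2/2}.
$$
Then $\sum m_j^2<\infty$, and
$$
|F(z)|e^{-\pi|z|^2/2}\le\sum_jc_je^{-\pi|z-b_j|^2/2}.
$$
Since $c_j\lesssim e^{-c|b_j|^2}$, the type of $F$ is less than $\pi/2$. Next,
$|GF|e^{-\pi|z|^2/2}\lesssim\sum m_je^{-|z-b_j|^2}$, and $GF\in\FF$ by the Cauchy--Schwarz inequality.

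We have $c_i\le Cc_j\exp(|b_i-b_j|/2+|b_i-b_j|^2/2)$. Hence, if $D$ is large, the functions
$$
F_j(z)=c_j^{-1}F(b_j+z)e^{-\pi z\cdot\bar b_j-\pi|b_j|^2/2}
$$
satisfy $|F_j(0)|\ge1/2$ and are uniformly bounded on $B(0,2D)$. By subharmonicity, $\log|F_j|$ are uniformly bounded in $L^1(B(0,2D))$. Let $W\in\EE$ and $b\in B(b_j,D)$. The mean value inequality for $\log|W|$ on $B(b,D)$ and Jensen's inequality give
$$
c_j^2|W(b)|^2\lesssim\int_{B(b_j,2D)}|FW|^2e^{-\pi|z|^2}\,dm .
$$
Furthermore, $|\mm|(B(b_j,D))\lesssim m_j^2$, and $|G|\asymp|G(b_j)|$ on $K\cap B(b_j,D)$. Summing in $j$, we get $\int|W/G|^2\,d|\mm|\lesssim\|FW\|^2$. Thus, $FW\mapsto\int(W/G)\,d\mm$ is a bounded functional which vanishes on $\PP F$ and not at $GF$.
\end{proof}

\section{The Fermat sextic}\label{S3}

Let $\zeta=e^{\pi i/3}$. For $s\in\CC^6$ set
$$
x_0=-\frac16\sum_{j=1}^6\zeta^{-j}s_j^6,\qquad
x_1=\frac16\sum_{j=1}^6s_j^6,\qquad x_2=s_1\cdots s_6,
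$$
and consider the cone
$$
\Sigma=\{s\ne0:s_j^6=x_1-\zeta^jx_0,\ 1\le j\le6\}.
$$
It is given by four linear equations in $s_1^6,\dots,s_6^6$. At most one $s_j$ vanishes at any of its points, and hence $\Sigma$ is a smooth surface. On $\Sigma$ we have $x_2^6=x_1^6-x_0^6$. The map
$$
q(s)=(x_0^4x_1x_2,\ x_1^6+x_2^6,\ x_1^3x_2^3)
$$
is homogeneous of degree $36$ and has no zeros on $\Sigma$. Therefore, it makes $\Sigma$ a finite branched covering of
$$
M=\{\xi\in\CC^3\setminus\{0\}:\xi_1^3=\xi_3(\xi_2^2-4\xi_3^2)\}.
$$
This is the cone over the elliptic curve $Y^2=X^3+4$, where $X=\xi_1/\xi_3$, $Y=\xi_2/\xi_3$.

We identify this curve with $\CC/\Lambda$, where $\Lambda$ is the real multiple of $\ZZ[\zeta]$ of covolume $3\pi$. Denote by $w(\xi)\in\CC/\Lambda$ the image of $\xi\in M$. In terms of the Weierstrass functions of $\Lambda$, with suitable constants $c_1,c_2$, set
$$
\vartheta(w)=e^{w^2/2}\sigma(w)^3\bigl(c_1\wp(w),c_2\wp'(w),1\bigr).
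$$
This entire map $\CC\to M$ induces our identification. By the quasi-periodicity of $\sigma$, it has an imaginary period $i\beta$, $\beta>0$, and
\begin{equation}\label{theta}
|\vartheta(w)|\asymp e^{(\Re w)^2}.
\end{equation}

Let $Z_0\subset\CC$ be the $\Lambda$-periodic set where $X=0$. There $X$ is a local coordinate. Since $X\circ q=x_0^4/(x_1x_2)^2$, we have
\begin{equation}\label{ram}
\bigl(|x_0(s)|/|s|^6\bigr)^4\asymp\dist\bigl(w(q(s)),Z_0\bigr),\qquad s\in\Sigma.
\end{equation}

The next lemma rests on the classical description of the cohomology of cyclic coverings of the line, compare \cite{DM}.

\begin{lemma}\label{L2}
For small $c$, the map $w\circ q$ extends from $\Sigma\cap\{x_0\ne0\}$ to a holomorphic map $\mathcal W$, homogeneous of degree $0$, from the union of the balls
$B(s',c|x_0(s')|/|s'|^5)$, $s'\in\Sigma$, to $\CC/\Lambda$. Its oscillation on each ball is less than $1/10$.
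\end{lemma}

\begin{proof}
For $a$ in a small polydisc centered at $a^0=(\zeta^j)_{j=1}^6$, consider the smooth plane curves
$$
C_a:\quad x_2^6=\prod_j(x_1-a_jx_0).
$$
Put $u=x_1/x_0$, $v=x_2/x_0$. The forms $u^jv^{-l}du$, $0\le j\le l-2\le3$, are a basis of the holomorphic differentials on $C_a$. The automorphism $v\mapsto\zeta v$ multiplies them by $\zeta^{-l}$, and their conjugates by $\zeta^l\ne\zeta$. Hence, its eigenspace in $H^1(C_a,\CC)$ with eigenvalue $\zeta$ has the basis $u^jv^{-5}du$, $0\le j\le3$.

The map $q$ induces a map from $C_{a^0}$ to $\CC/\Lambda$, and a direct computation gives $dX/Y=-2v^{-5}du$. Thus, the pull-back of $dw$ lies in this eigenspace. The eigenspaces form a local system, and the periods of their bases are holomorphic in $a$. Therefore, there are holomorphic differentials $\omega_a$ on $C_a$, depending holomorphically on $a$, with the same periods as this pull-back. These periods belong to $\Lambda$. Integrating $\omega_a$ from the common point $[0:1:1]$ and adding a constant, we extend the map $C_{a^0}\to\CC/\Lambda$ holomorphically to the total space of the family.

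If $s$ is in one of our balls, then $a_j=(x_1-s_j^6)/x_0=\zeta^j+O(c)$ and $[x_0:x_1:x_2]\in C_a$. This defines $\mathcal W(s)$. The oscillation is $O(c)$.
\end{proof}

\begin{lemma}\label{L3}
Let $N\ge1$ and $\tau\in\mathbb R$. For every $\kappa\in\ZZ_+^3$ with $|\kappa|$ large enough there is a polynomial $\Pi(\xi,s)$, of degree at most $|\kappa|+N/6$ in $\xi$, with the following property. If $s'\in\Sigma$, $\xi\in M$, $s\in\CC^6$ and
$$
\ve=\frac{|s-s'|}{|s'|}+\frac{|\xi-q(s')|}{|s'|^{36}}<c\,\frac{|x_0(s')|}{|s'|^6},
$$
then
$$
\bigl|\Pi(\xi,s)-x_0(s)^Nq(s)^\kappa e^{\tau(\mathcal W(s)-w(\xi))}\bigr|
\lesssim\ve^N|s'|^{6N+36|\kappa|}.
$$
Here $\mathcal W(s)-w(\xi)$ stands for the representative of least modulus.
\end{lemma}

\begin{proof}
Give $\xi$ the weight $36$, and let $\mathcal J$ be the ideal sheaf of the smooth graph $\{(q(s),s):s\in\Sigma\}$ in $M\times(\CC^6\setminus\{0\})$. Near a point of the graph with $|s|=1$, take coordinates $(u,v)$ in which the graph is $\{v=0\}$. By Lemma~\ref{L2}, the function $\phi=x_0^Ne^{\tau(\mathcal W-w)}$ is holomorphic and is $O(|x_0(u,0)|^N)$ for $|v|<c|x_0(u,0)|$. By Cauchy's estimates, its Taylor coefficients in $v$ of order less than $N$ are bounded. Hence they extend holomorphically across $\{x_0=0\}$. The remainder is $O(|v|^N)$ for $|v|<c|x_0(u,0)|/2$.

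Thus, $\phi$ defines a global section of $\mathcal O/\mathcal J^N$, homogeneous of degree $6N$. Expansion in powers of $\xi-q(s)$ identifies the homogeneous sections of degree $D$ with the sections of $\mathcal S(D)$, where $\mathcal S$ is a coherent quotient of $\bigoplus_{|\iota|<N}\mathcal O(-36|\iota|)$ on $\mathbb P^5$, $\iota\in\ZZ_+^3$. By Serre's theorem \cite{S}, $H^1(\mathbb P^5,\mathcal K(D))=0$ for every coherent analytic sheaf $\mathcal K$ and all large $D$. We apply this to the kernel of the quotient map. It follows that for large $|\kappa|$ the section $q^\kappa\phi$ is represented by a weighted homogeneous polynomial $\Pi$ of degree $6N+36|\kappa|$. The estimate holds for $|s'|=1$ by compactness, and in general by homogeneity.
\end{proof}

\section{Peak functions on the Heisenberg group}\label{S4}

We write the points of $\CC^2$ as $y=(w,\nu)$, $a=(w_a,\nu_a)$, and set
\begin{gather*}
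ay=(w_a+w,\ \nu_a+\nu-2w\Re w_a),\qquad \delta_ry=(rw,r^2\nu),\\
h(y)=\Re\nu+(\Re w)^2 .
\end{gather*}
This is a group law with holomorphic left translations, the maps $\delta_r$ are automorphisms, and $h(ay)=h(a)+h(y)$. The subgroup $S=\{h=0\}$ is the Heisenberg group. With $\beta$ from Section~\ref{S3} and $\alpha=\pi/\beta$, it contains the cocompact lattice
$$
\Gamma=\{a\in S:w_a\in\alpha\ZZ+i\beta\ZZ,\ \Im\nu_a\in2\pi\ZZ\}.
$$
We have $\delta_r\Gamma\subset\Gamma$ for positive integers $r$. Along with the Euclidean norm $|y|$, we use
$$
\|y\|=|w|+|\nu|^{1/2},\qquad \varrho(a,b)=\min_{\gamma\in\Gamma}\|a^{-1}\gamma b\|.
$$
For any $a,b$, at most one $\gamma\in\Gamma$ satisfies $\|a^{-1}\gamma b\|<c$.

For an integer $d\ge1$, let $\TT_d$ consist of the entire functions $e^{d\nu}g(w)$ which are $O(e^{dh})$ and have the period $i\beta$ in $w$. The Fourier series of such a function has the form
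\begin{equation}\label{four}
\sum_{\mu\in(\alpha/d)\ZZ}c_\mu e_\mu^d,\qquad e_\mu(y)=e^{\nu+2\mu w-\mu^2}.
\end{equation}
Since $|e_\mu|=e^{h-(\Re w-\mu)^2}$, integration along $\Re w=\mu$ shows that the $c_\mu$ are bounded. The left $\Gamma$-invariant elements of $\TT_d$ are those with $c_{\mu+\alpha}=c_\mu$. They are the theta functions of order $d$ multiplied by $e^{d\nu}$.

\begin{lemma}\label{L4}
There exist $B>0$, a $\Gamma$-invariant map $\Theta:\CC^2\to\CC^{n_1}$ with components in $\bigcup_d\TT_d$, and bounded Borel families of affine maps $u_a:\CC^{n_1}\to\CC^2$, $p_a:\CC^{n_1}\to\CC$, $a\in\Gamma\backslash S$, such that, uniformly in $a$,
\begin{align}
u_a(\Theta(ay))&=y+O(|y|^{50}),&&|y|\le1,\label{jet}\\
p_a(\Theta(ay))&=\nu+w^2/2+B\nu^2+O(|y|^3),&&|y|\le1,\label{pjet}\\
\Re p_a(\Theta(b))&\le-c\min_{\gamma\in\Gamma}|a^{-1}\gamma b|^2,&&b\in S.\label{peak}
\end{align}
\end{lemma}

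\begin{proof}
Theta functions of order $3$ embed an elliptic curve into $\mathbb P^2$. Hence, the invariant elements of $\TT_3$ define an immersion of $\CC^2$. The space $\mathcal V$ of polynomials of degree less than $50$ in these functions realizes every $49$-jet at every $a\in S$. The bounds are uniform by compactness, and we may choose the solutions of least norm. This gives \eqref{jet}.

Put $\rho(y)=\nu+w^2/2$. Then $\Re\rho=h-|w|^2/2$, and $|\rho|\asymp\|y\|^2$ on $S$. For large $A$ consider
$$
P_a(y)=\sum_{\gamma\in\Gamma}\bigl(1-A\rho(a^{-1}\gamma y)\bigr)^{-3}.
$$
For $L\ge1$, only $O(L^4)$ of the points $a^{-1}\gamma y$ satisfy $|w|^2+|\Im\rho|\le L^2$. Hence $P_a$ is holomorphic and bounded for $h<1/(2A)$, and tends to $0$ as $h\to-\infty$. Its expansion in powers of $e^\nu$ consists of invariant elements of $\TT_d$, $d\ge1$, and converges uniformly in $a$ and in $h\le1/(4A)$.

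Consider $(P_a(ay)-1)/(3A)$, where $y\in S$ is the smallest of the points $a^{-1}\gamma ay$. The main term is
$$
\frac{(1-A\rho(y))^{-3}-1}{3A}.
$$
It has the expansion \eqref{pjet} with $B=2A$. Its real part is at most $-c|y|^2/A$, because $y$ is bounded and $|1-A\rho|^2\ge1+A|y|^2/4$ on $S$. The other terms contribute $O(A^{-4})$. Their sum is also holomorphic and $O(A^{-4})$ in a ball $|y|<c$ independent of $A$.

Replace $P_a$ by a sufficiently long partial sum of its expansion, and restore the $2$-jet of the main term by adding an element of $\mathcal V$ of norm $O(A^{-4})$. The result differs from the main term by $O(A^{-4}|y|^3)$. For large $A$ we get \eqref{pjet} and \eqref{peak}. All the functions used lie in the span of $1$ and finitely many invariant elements of $\bigcup_d\TT_d$. We take the latter as the components of $\Theta$.
\end{proof}

Given $m$, let $\iota_j$ be the inclusion of $\CC^{n_1}$ into $(\CC^{n_1})^m$ as the factor with number $j$ modulo $m$. Following the scheme of \cite{A}, set
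$$
f_J(y)=\sum_{j=0}^J2^{-j/4}\iota_j\Theta(\delta_{2^j}y).
$$
For $a\in S$, put $a_j=\delta_{2^j}a$ and
$$
L_{j,a}(z)=p_{a_j}\bigl(\Theta(a_j)+2^{j/4}\iota_j^*(z-f_J(a))\bigr),\qquad 0\le j\le J.
$$
This affine function vanishes at $f_J(a)$, and its gradient is $O(2^{j/4})$.

\begin{lemma}\label{L5}
There exist $m$ and a polynomial $R$, $R(u)=1+O(u^9)$ as $u\to0$, such that the functions
$$
U_a=\sum_{j=0}^J2^{-j}\log|R(L_{j,a})|
$$
satisfy, uniformly in $J$ and in $a,b\in S$, the estimates
\begin{gather}
U_a(z)\le C\log(2+|z|),\label{U1}\\
U_a(f_J(b)+z)\le-c\varrho(a,b)+C2^{-J}+C\min(|z|^2,|z|^4).\label{U2}
\end{gather}
Furthermore, if $-\infty\le h(b)\le0$, where $f_J(b)=0$ for $h(b)=-\infty$, then
\begin{equation}\label{U3}
U_a(f_J(b)+z)\le-c\dist(\Re w_b-\Re w_a,\alpha\ZZ)+C2^{-J}+C|z|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{U1} holds for any $R$. Put $\varrho=\varrho(a,b)$, $\varrho_j=2^j\varrho$, and $v_j=p_{a_j}(\Theta(b_j))$. By Lemma~\ref{L4},
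$$
\Re v_j\le0,\qquad |v_j|\le C_0\min(1,\varrho_j^2).
$$
If $\varrho\ge2^{-J}$, then $\varrho_j\asymp1$ and $\Re v_j\le-c$ for some $j\le J$. Indeed, for the first $j$ such that $\varrho_j$ exceeds a small constant, we have $\varrho(a_j,b_j)=\varrho_j$.

Let $\ve>0$ and $\phi(u)=u^{10}/(u-\ve^4)^9$. On the half-disc $\{\Re u\le0,\ |u|\le C_0\}$ we have
$|\phi(u)-u|\le9\min(|u|,\ve^4)\le9\ve|u|^{3/4}$. Applying Runge's theorem to $(e^\phi-1)/u^9$, we find $R=1+O(u^9)$ such that $\psi=\max(\log|R|,-C_0)$ satisfies $\psi(u)\le\Re u+10\ve|u|^{3/4}$ on this half-disc. Since $\sum2^{-j}\min(1,\varrho_j^{3/2})\lesssim\varrho$, we can fix $\ve$ so that
\begin{equation}\label{main}
\sum_{j=0}^J2^{-j}\psi(v_j)\le-c_1\varrho+C2^{-J},\qquad c_1>0.
\end{equation}
Note that for all $u,v\in\CC$,
\begin{equation}\label{lip}
|\psi(u+v)-\psi(u)|\lesssim|v|\min(1,|u|^8+|v|^8).
\end{equation}

Next, with constants independent of $m$,
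$$
|L_{j,a}(f_J(b))-v_j|\lesssim\sum_{l\ne0}2^{-lm/4}\min(1,2^{lm}\varrho_j)
\lesssim2^{-m/8}(\varrho_j^{1/8}+\varrho_j^{3/8}).
$$
By \eqref{lip}, replacing $v_j$ by $L_{j,a}(f_J(b))$ changes the sum in \eqref{main} by at most
$$
C2^{-m/8}\sum_j2^{-j}\min(\varrho_j^{9/8},\varrho_j^{3/8})\le C2^{-m/8}\varrho.
$$
We fix $m$ so that this does not exceed $c_1\varrho/3$. Passing from $f_J(b)$ to $f_J(b)+z$ changes the sum by at most
$$
C\sum_j2^{-3j/4}|z|\min(1,\varrho_j+4^j|z|^8)
\le C|z|\varrho^{3/4}+C|z|^4\le\frac{c_1}3\varrho+C|z|^4 .
$$
This proves \eqref{U2} for $|z|\le1$. For $|z|>1$ we use \eqref{U1}.

Finally, $f_J(w,\nu)$ is a polynomial in $e^\nu$ without constant term, and $U_a$ is plurisubharmonic. Thus, \eqref{U3} follows from \eqref{U2} by the maximum principle in $e^\nu$.
\end{proof}

\section{An extension operator}\label{S5}

We call $b\in\CC^2$ \emph{admissible} if
$$
t:=\Re w_b\ge t_0,\qquad h(b)=18\log t .
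$$
The large number $t_0$ is chosen after all other parameters. We write $h^+=\max(h,0)$.

\begin{lemma}\label{L6}
Let $d\ge1$ and $0<\tau_0\le\tau_1$. There exist an integer $d'\ge1$, an entire map $\Phi:\CC^2\to\CC^{n_2}$, and linear operators $\mathcal X_g$, $g\in\TT_{d'}$, with the following properties. The map $\Phi$ is bounded where $\Re w$ and $\Re\nu$ are bounded, and $|\Phi(b)|^2\lesssim t$ for admissible $b$.

Let $\tau\in[\tau_0,\tau_1]$, and let $\phi$ be an entire function on $\CC^2$ with the periods $(i\beta,0)$ and $(0,2\pi i)$ such that $|\phi|\le\exp(\tau\Re w+dh^+)$. Then $\mathcal X_g\phi$ is entire on $\CC^{n_2}$, and for admissible $b$,
\begin{equation}\label{X1}
|\mathcal X_g\phi(z)|\le\exp\bigl(\tau t+Ct^{1/20}+C|z-\Phi(b)|^2\bigr).
\end{equation}
If $|z-\Phi(b)|\le t^{1/40}$, then
\begin{equation}\label{X2}
\mathcal X_g\phi(z)=\int\phi(by)\,d\lambda(y)+O\bigl(\exp(\tau t-t^{1/40})\bigr).
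\end{equation}
Here $\lambda$ is a complex measure on $\{|y|\le Ct^{-2/5}\}$ which depends only on $g,b,z$, and
\begin{equation}\label{X3}
\|\lambda\|\lesssim t^{18d'},\qquad \lambda(\CC^2)=g(b)+O(t^{18d'-1/40}).
\end{equation}
\end{lemma}

\begin{proof}
We use large integers $d'$, $A$, $m'$, $k_0$, chosen in this order.
\smallskip

{\bf Step 1: Construction of $\Phi$.}
For $k\ge k_0$ set $T=2^k$, $\ell=\ell_0=2^{\lfloor k/40\rfloor}$, and define $J$ by $2^J=T/\ell$. Let $\ell_*$ be the power of $2$ such that $200T\le\alpha\ell_*k(k+1)<400T$, and set
$$
\ell_1=\ell_*k,\quad \ell_2=\ell_*(k+1),\quad \ell_3=\ell_*k(k+1),\quad
\Gamma_i=\delta_{\ell_i}\Gamma,\quad y^i=\delta_{1/\ell_i}y.
$$
Then $\ell_1,\ell_2\asymp T/k$, $\Gamma_1,\Gamma_2\subset\Gamma_0$, and $\Gamma_1\cap\Gamma_2=\Gamma_3$. Since $1/\ell_1-1/\ell_2=1/\ell_3$,
\begin{equation}\label{vern}
\dist(x/\ell_1,\alpha\ZZ)+\dist(x/\ell_2,\alpha\ZZ)\ge c|x|/T,\qquad -64T\le x\le64T.
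\end{equation}

Consider the map
$$
\Psi_k(y)=\bigl(\Theta(y^0),f_J(y^1),f_J(y^2)\bigr).
$$
By \eqref{four}, its coordinates are sums over $j$ of series
$2^{-j/4}\sum_\mu c_\mu e_\mu^l(\delta_{1/r}y)$. Here $l$ and $c_\mu$ are bounded, $r=2^{-j}\ell_i$, and $j=0$ if $i=0$. In particular, $\ell/k\lesssim r\lesssim T/k$. Fix a continuous function $\chi$, $0\le\chi\le1$, equal to $1$ on $[1/4,8]$ and vanishing outside $[1/8,16]$. Multiply the $\mu$-th term of each series by $\chi(r\mu/T)^{4^jl}$, and denote the resulting entire map by $\widetilde\Psi_k$.

Let $t=\Re w$ and $h(y)\le20\max(k,\log^+|t|)$. The $\mu$-th term is $O(\exp(l(h(y)-(t-r\mu)^2)/r^2))$. Hence,
\begin{align}
\widetilde\Psi_k(y)&=\Psi_k(y)+O(e^{-ck^2}),&&t\in[T/2,4T],\label{on}\\
\widetilde\Psi_k(y)&=O(e^{-ck^2}),&&t\notin[T/32,64T].\label{off}
\end{align}
If $t\in[T/32,64T]$ and $h(y)\ge0$, then, uniformly as $k\to\infty$,
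\begin{equation}\label{mid}
\widetilde\Psi_k(y)=\bigl(\Theta(\tilde y^0),f_J(\tilde y^1),f_J(\tilde y^2)\bigr)+o(1),
\end{equation}
where $\tilde y^i$ is obtained from $y^i$ by changing $\Re\nu$ so that $h(\tilde y^i)=\log\chi(t/T)$. For each fixed $j$ this follows from the uniform continuity of $\chi$, since $r/T$ and $h(y)/r^2$ tend to $0$. The tails of the sums in $j$ are uniformly small.

Let $\CC^{n_2}$ be the product of $m'$ copies of the target space of $\Psi_k$. Define $\Phi$ as the sum of $\sqrt T\,\widetilde\Psi_k$, $k\ge k_0$, where the $k$-th term is placed in the factor with number $k$ modulo $m'$. By \eqref{off} and \eqref{mid}, $\Phi$ has the stated properties, and the constant in $|\Phi(b)|^2\lesssim t$ does not depend on $m'$, $k_0$. For $z\in\CC^{n_2}$, denote by $z^{(k)}=(z_0^{(k)},z_1^{(k)},z_2^{(k)})$ its component in this factor divided by $\sqrt T$.
\smallskip

{\bf Step 2: Construction of $\mathcal X_g$.}
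Let $a\in S$, $\mu=\Re w_a\in[T,2T)$. Set
\begin{gather*}
Q_a(z)=\prod_{i=1,2}\prod_{j=0}^JR\bigl(L_{j,a^i}(z_i^{(k)})\bigr)^{AT2^{-j}},\\
P_a(z)=\ell^2p_{a^0}(z_0^{(k)}),\qquad Y_a(z)=a\,\delta_\ell\bigl(u_{a^0}(z_0^{(k)})\bigr),\\
I_a(z)=Q_a(z)e^{d'P_a(z)}\phi(Y_a(z)).
\end{gather*}
These are entire in $z$, and
$\log|Q_a(z)|=AT\sum_{i=1,2}U_{a^i}(z_i^{(k)})$.
Let $\mathbb T_\mu$ be the quotient of the plane $\{a\in S:\Re w_a=\mu\}$ by the group $\{\gamma\in\Gamma_3:\Re w_\gamma=0\}$. We equip this torus with the measure $da=d\Im w_a\,d\Im\nu_a$, of total mass $O(T^3)$. For $g=\sum c_\mu e_\mu^{d'}$ set
\begin{equation}\label{defX}
\mathcal X_g\phi(z)=\sum_{\mu\ge2^{k_0}}\frac{c_\mu}{N_k}\int_{\mathbb T_\mu}e_\mu^{d'}(a)I_a(z)\,da,
\qquad N_k=\frac{\pi\ell}{d'}\sqrt{\frac2B},
\end{equation}
where $k$ is determined by $\mu$. The integrand is well defined on $\mathbb T_\mu$, and $|e_\mu(a)|=1$.
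\smallskip

{\bf Step 3: Global estimate.}
Let $b$ be admissible and $\Delta=|z-\Phi(b)|$. Since $|z|^2\lesssim t+\Delta^2$, we have
\begin{equation}\label{crude}
\log|I_a(z)|\le\log|Q_a(z)|+\tau\mu+C\ell^2(1+t/T)+C\Delta^2 .
\end{equation}

Suppose first that $t<2^{m'-5}T$ and $t\notin[T/2,4T]$. Then
$\Phi(b)^{(k)}=\widetilde\Psi_k(b)+O(2^{-m'/2})+o(1)$ as $k\to\infty$. If $t\in[T/32,64T]$, we use \eqref{mid}, \eqref{U3}, and \eqref{vern} with $x=t-\mu$, $|x|\ge T/2$. Otherwise, we use \eqref{off} and apply \eqref{U3} at a point with $h=-\infty$, whose first coordinate is at our disposal. In both cases, for large $m'$ and $k_0$,
$$
\log|Q_a(z)|\le-cAT+C\Delta^2,
$$
with $c$ independent of $A$. If $t\ge2^{m'-5}T$, then \eqref{U1} gives
$$
\log|Q_a(z)|\le CAT\log(2+t/T)+C\Delta^2.
$$
By \eqref{crude}, for large $A$, $m'$ and $k_0$ we obtain
\begin{equation}\label{far}
\log|I_a(z)|\le\tau_0t/2-T+C\Delta^2,\qquad t\notin[T/2,4T].
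\end{equation}
In particular, the series \eqref{defX} converges locally uniformly.

Now let $t\in[T/2,4T]$. By \eqref{on} and \eqref{off},
\begin{equation}\label{plateau}
z^{(k)}=\Psi_k(b)+O\bigl((1+\Delta)T^{-1/2}\bigr).
\end{equation}
Let $b_*=(w_b,\nu_b-h(b))\in S$, and $\varrho_i=\varrho(a^i,b_*^i)$, $i=1,2$. Then $|f_J(b^i)-f_J(b_*^i)|\lesssim2^{-J/4}k^3\ell^{-2}$. By \eqref{vern}, $T(\varrho_1+\varrho_2)\ge c|t-\mu|$. Therefore, for large $A$, estimate \eqref{U2} yields
\begin{equation}\label{near}
\log|Q_a(z)|+\tau\mu\le\tau t-T(\varrho_1+\varrho_2)+C\ell+C\min(\Delta^2,\Delta^4/T).
\end{equation}
Since $\ell\asymp t^{1/40}$ here, \eqref{X1} follows from \eqref{crude}, \eqref{far} and \eqref{near}.
\smallskip

{\bf Step 4: Localization.}
Let $\Delta\le t^{1/40}$. By \eqref{far}, only the terms with $t\in[T/2,4T]$ matter in \eqref{X2}. Choose $\gamma\in\Gamma_0$ minimizing the Euclidean norm of
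$$
\hat y=\delta_{1/\ell}(a^{-1}\gamma b).
$$
Then $\hat y$ is bounded and $h(\hat y)=O(k\ell^{-2})$. By \eqref{plateau}, \eqref{jet} and \eqref{peak},
$$
\Re P_a\le-c\ell^2|\hat y|^2+O(k),\qquad h^+(Y_a)\le C\ell^2|\hat y|^2+O(k),
$$
where $c,C$ depend only on Lemma~\ref{L4}. The first coordinate of $Y_a$ is $w_a+O(\ell)$. We choose $d'$ so that $cd'\ge Cd+1$. Then \eqref{near} gives
$$
\log|I_a(z)|\le\tau t+C\ell-\ell^2|\hat y|^2-T(\varrho_1+\varrho_2).
$$

Thus, the points $a$ with $|\hat y|>\ell^{-2/5}$ contribute only to the error in \eqref{X2}. Suppose that $|\hat y|\le\ell^{-2/5}$ and $\gamma\notin\Gamma_i$ for $i=1$ or $2$. Then $\|a^{-1}\gamma'b_*\|\ge c\ell$ for all $\gamma'\in\Gamma_i$, and so $T\varrho_i\ge ck\ell$. These points also go into the error.

In the remaining case, $\gamma\in\Gamma_3$ and $|\Re w_\gamma|\le|t-\mu|+\ell<\alpha\ell_3$. Hence $\Re w_\gamma=0$, and the point of $\mathbb T_\mu$ has a unique representative $a$ for which
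\begin{equation}\label{set}
a^{-1}b=\delta_\ell\hat y,\qquad|\hat y|\le\ell^{-2/5}.
\end{equation}
Restrict the measures
\begin{equation}\label{meas}
c_\mu N_k^{-1}e_\mu^{d'}(a)Q_a(z)e^{d'P_a(z)}\,da
\end{equation}
to the set \eqref{set}, sum in $\mu$, and let $\lambda$ be the image under the map $a\mapsto b^{-1}Y_a(z)$. Then \eqref{X2} holds. By \eqref{jet} and \eqref{plateau},
$$
|b^{-1}Y_a(z)|\lesssim\ell^2(\ell^{-20}+\ell T^{-1/2})\lesssim t^{-2/5}.
$$

{\bf Step 5: The mass of $\lambda$.}
Under \eqref{set}, for $i=1,2$ we have
$|\delta_{2^j/\ell_i}(a^{-1}b)|\lesssim k^22^{j-J}\ell^{-2/5}$. Hence,
$|z_i^{(k)}-f_J(a^i)|\lesssim2^{-J/4}\ell^{-1/3}$, and $|L_{j,a^i}(z_i^{(k)})|\lesssim2^{(j-J)/4}\ell^{-1/3}$. Since $R(u)=1+O(u^9)$,
$$
Q_a(z)=1+O(T2^{-J}\ell^{-3})=1+O(\ell^{-2}).
$$
Write $a^{-1}b=(w,\nu)$ and $x=\ell|\hat y|=(|w|^2+|\nu|^2/\ell^2)^{1/2}$. Note that $e_\mu(a)e^\nu=e_\mu(b)$. By \eqref{pjet}, the density in \eqref{meas} equals
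\begin{equation}\label{gauss}
c_\mu N_k^{-1}e_\mu^{d'}(b)\exp\bigl(d'(w^2/2+B\nu^2/\ell^2)\bigr)
\end{equation}
multiplied by $\exp(O((1+x^3)/\ell))$, and $x\le\ell^{3/5}$.

Fix $\mu$ with $|t-\mu|\le\ell^{3/5}$, and let $a$ run over the whole plane $\{a\in S:\Re w_a=\mu\}$. Then $\Re w=t-\mu$ and $\Re\nu=h(b)-(t-\mu)^2$ are fixed, and $da=d\Im w\,d\Im\nu$. Thus, the integral of \eqref{gauss} equals $c_\mu e_\mu^{d'}(b)$. Its modulus is at most $C\ell^{-1}t^{18d'}e^{-cx^2}$, because $(\Re\nu)^2/\ell^2=o(1+|w|^2)$. The region $x>\ell^{3/5}$ and the terms of $g(b)$ with $|t-\mu|>\ell^{3/5}$ contribute less than any power of $t$. Integrating and summing in $\mu$, we get \eqref{X3}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S6}

It suffices to verify the conditions of Lemma~\ref{L1} in one dimension $n_0$. Indeed, we can then regard $F$ and $G$ as functions of more variables, since the restriction to a coordinate subspace is bounded between the Fock spaces.
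\smallskip

{\bf Step 1: Construction of $G$.}
Set $\theta(y)=e^\nu\vartheta(w)\in M$. By \eqref{theta}, $|\theta|\asymp e^h$, and the components of $\theta$ belong to $\TT_1$. Let $\tau_0=2\pi/\beta$ and $\tau_1=50!\,\tau_0$. Fix a large $d_0$. For $|\kappa|=d_0$ and $1\le l\le50$, let $\Pi_{\kappa,l}$ be the polynomial given by Lemma~\ref{L3} with $N=30$, $\tau=\tau_1/l$. Put
$$
\phi_{\kappa,l,s}(y)=e^{\tau_1w/l}\,\Pi_{\kappa,l}(\theta(y),s).
$$
This is a polynomial in $s$. Up to constant factors, its coefficients satisfy the conditions of Lemma~\ref{L6} with $d=d_0+5$. Take $d'$ and $\Phi$ from that lemma, and set $D=d_0+d'$.

Let $E_1,\dots,E_{50}$ be products of $D$ generic linear forms on $\CC^3$. Denote by $Z_i$ the zero set of $E_i\circ\vartheta$. These zeros are simple, and the $\Lambda$-periodic sets $Z_0,Z_1,\dots,Z_{50}$ are pairwise disjoint. Let $Z$ be their union. Write
$$
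E_i\circ\theta=\sum_{|\kappa|=d_0}\theta^\kappa g_{i,\kappa},\qquad g_{i,\kappa}\in\TT_{d'}.
$$
We work in $\CC^{n_0}=\CC^{n_2}\times\CC^6\times\CC^{50}$ with coordinates $(z,s,\sigma)$. Set
\begin{gather*}
G_{i,l}=\sum_{|\kappa|=d_0}\mathcal X_{g_{i,\kappa}}\phi_{\kappa,l,s}(z),\qquad
H_i=x_0(s)^{30}\sigma_i^{36D},\\
G=\sum_{\emptyset\ne I\subset\{1,\dots,50\}}(-1)^{|I|+1}\prod_{i\in I}G_{i,|I|}\prod_{i\notin I}H_i .
\end{gather*}

We say that a point $\mathbf b=(\Phi(b),s',\sigma')$ \emph{lies over} $b\in\CC^2$ if
$$
s'\in\Sigma,\qquad q(s')=\theta(b),\qquad(\sigma_i')^{36D}=E_i(\theta(b)),\quad1\le i\le50.
$$
For such a pair put
$$
G_0(b,\mathbf b)=e^{\tau_1w_b}\prod_{i=1}^{50}H_i(\mathbf b).
$$
By \eqref{ram}, $G_0\ne0$ if $w_b\notin Z$. Let $K$ be the closure of the set of points lying over admissible $b$ such that
\begin{equation}\label{holes}
\dist(w_b,Z)\ge t^{-6/5}.
\end{equation}
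Put $r_i=\dist(w_b,Z_i)$. For these points, \eqref{ram} and the relation $e^{h(b)}=t^{18}$ give
\begin{equation}\label{sizes}
|s'|\asymp t^{1/2},\qquad\frac{|x_0(s')|}{|s'|^6}\gtrsim t^{-3/10},\qquad|\sigma_i'|^{36D}\asymp t^{18D}r_i .
\end{equation}
In particular, $|\mathbf b|^2\lesssim t$ and $\log|G_0|=\tau_1t+O(\log t)$.
\medskip

{\bf Step 2: Key estimate.}

\begin{claim}\label{key}
Let $\mathbf b$ lie over an admissible $b$ satisfying \eqref{holes}. Then, uniformly on $B(\mathbf b,t^{1/40})$,
$$
G=(1+o(1))\,G_0(b,\mathbf b),\qquad t\to\infty.
$$
\end{claim}

\begin{proof}
Let $(z,s,\sigma)$ be in this ball. By \eqref{sizes}, we have $x_0(s)=(1+o(1))x_0(s')$ and
$\sigma_i^{36D}=(1+O(t^{-2/5}))E_i(\theta(b))$. By Lemma~\ref{L2} and the Schwarz lemma, $\mathcal W(s)$ has a representative $\omega=w_b+o(1)$.

Let $|y|\lesssim t^{-2/5}$. By Cauchy's estimates, $\theta(by)=\theta(b)+O(t^{18-2/5})$. Hence, Lemma~\ref{L3} applies to $\xi=\theta(by)$ with $\ve\lesssim t^{-2/5}=o(t^{-3/10})$. Since $(t^{-2/5}/t^{-3/10})^{30}=t^{-3}$, it gives
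$$
\phi_{\kappa,l,s}(by)=x_0(s)^{30}e^{\tau_1\omega/l}\bigl(q(s)^\kappa+O(t^{18d_0-3})\bigr).
$$
Let $\lambda_{i,\kappa}$ be the measure corresponding to $g_{i,\kappa}$ in Lemma~\ref{L6}. By \eqref{X2} and \eqref{X3},
$$
G_{i,l}=H_ie^{\tau_1\omega/l}\bigl(v_i+O(t^{-3}/r_i)\bigr),
$$
where the numbers
$$
v_i=\sigma_i^{-36D}\sum_\kappa q(s)^\kappa\lambda_{i,\kappa}(\CC^2)=1+O(t^{-1/40}/r_i)
$$
do not depend on $l$. All the $r_i$, with at most one exception, are bounded away from zero. Therefore, $\prod_{i=1}^{50}r_i\gtrsim t^{-6/5}$, and
$$
G=e^{\tau_1\omega}\prod_{i=1}^{50}H_i\cdot\Bigl(1-\prod_{i=1}^{50}(1-v_i)+O(t^{-3+6/5})\Bigr).
$$
It remains to note that $\prod(1-v_i)=O(t^{-50/40+6/5})=o(1)$.
\end{proof}

Let $\Delta$ be the distance from $(z,s,\sigma)$ to $\mathbf b$. By \eqref{X1},
$$
\log|G(z,s,\sigma)|\le\tau_1t+Ct^{1/20}+C\Delta^2.
$$
For $\Delta\ge t^{1/40}$ the right-hand side is at most $\log|G(\mathbf b)|+C\Delta^2$. For smaller $\Delta$ we use Claim~\ref{key}. Also, $\log|G(\mathbf b)|\ge\tau_1t/2\ge c|\mathbf b|^2$. By continuity, \eqref{crit} holds on $K$.
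\medskip

{\bf Step 3: Construction of the measure.}
Given $W\in\EE$ and $y=(w,\nu)$ with $w\notin Z$, let $\mathcal A_W(y)$ be the average of $W(\mathbf y)/G_0(y,\mathbf y)$ over the points $\mathbf y$ lying over $y$, counted with multiplicities. This is the normalized trace under a finite branched covering, so it is holomorphic. It is bounded when $\Re w$ and $\Re\nu$ are bounded and $w$ stays away from $Z$.

Denote by $\LIM$ the limit along a fixed free ultrafilter on $\mathbb N$, and set
$$
\mathcal M_W(w)=\LIM_{L\to\infty}\frac1{2L}\int_{-L}^L\mathcal A_W(w,\nu+iu)\,du .
$$
By Montel's theorem, the limit is holomorphic in $(w,\nu)$. It does not depend on $\Im\nu$, and hence does not depend on $\nu$.

Let $t=\Re w\ge t_0$ and $\dist(w,Z)\ge t^{-6/5}$. We can choose $\Re\nu$ so that the points $(w,\nu+iu)$ are admissible. By Claim~\ref{key},
\begin{equation}\label{M1}
|\mathcal M_W(w)|\le2\sup\bigl\{|(W/G)(\mathbf b)|:\mathbf b\in K,\ |\mathbf b|^2\le Ct\bigr\}.
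\end{equation}
Moreover, by Claim~\ref{key} and the estimates following \eqref{sizes}, uniformly in such $w$,
\begin{equation}\label{M2}
\mathcal M_G(w)\to1,\qquad\mathcal M_p(w)\to0\quad(p\in\PP),\qquad t\to\infty.
\end{equation}

The real parts of the points of $Z$ form a discrete periodic set, and so do the imaginary parts. Choose an increasing arithmetic progression $t_1,t_2,\dots$, $t_1>t_0$, at a positive distance from $\Re Z$. Define the linear functionals
$$
\mathcal L_j(W)=\LIM_{L\to\infty}\frac1{2L}\int_{-L}^L\mathcal M_W(t_j+iu)\,du .
$$
Apply Cauchy's theorem to $\mathcal M_W$ in the rectangle $t_j<\Re w<t_{j+1}$, $|\Im w|<L+O(1)$, with the discs of radius $t_j^{-6/5}$ centered at the points of $Z$ removed. We choose the horizontal sides away from $Z$; their contribution disappears in the limit. There are $O(L)$ discs, and \eqref{M1} holds on their boundaries. Thus, with compact sets $K_j\subset K$,
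$$
|\mathcal L_1(W)|\lesssim\sup_{K_0}|W/G|,\qquad
|\mathcal L_{j+1}(W)-\mathcal L_j(W)|\lesssim t_j^{-6/5}\sup_{K_j}|W/G| .
$$

By the Hahn--Banach and Riesz theorems, $\mathcal L_1$ and $\mathcal L_{j+1}-\mathcal L_j$ have the form $W\mapsto\int(W/G)\,d\mm_j$, $j\ge0$, where $\mm_j$ is a measure on $K_j$, and $\sum\|\mm_j\|<\infty$. Set $\mm=\sum\mm_j$. If $W/G$ is bounded on $K$, then
$$
\int\frac WG\,d\mm=\lim_{j\to\infty}\mathcal L_j(W).
$$
By \eqref{M2}, this equals $1$ for $W=G$ and $0$ for $W\in\PP$. Lemma~\ref{L1} completes the proof.\qed

\section{Proof of Theorem \ref{T2}}\label{S7}

We may assume that $F\ne0$. By subharmonicity, the mean of $|\log|F||$ over $B(0,R)$ is $O(R^2)$. Hence, $G=GF/F$ is of finite type for order $2$. Fix $c>0$ such that $|F|^2\lesssim e^{(\pi-3c)|z|^2}$, and set
$$
V=\log\bigl(|G|^2+e^{2c|z|^2}\bigr),\qquad
V_\theta=\theta V+(1-\theta)c|z|^2,\quad0\le\theta\le1 .
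$$
These functions are plurisubharmonic, and $2c|z|^2\le V\le A(1+|z|^2)$ for some $A$. Given a weight $\psi$, let $\HH(\psi)$ be the space of entire functions in $L^2(e^{-\psi}(1+|z|^2)^{-s}dm)$. Since $s>n$, we have $G\in\HH(V)$. By our assumptions, multiplication by $F$ is bounded from $\HH(V)$ to $\FF$. It remains to verify that $\PP$ is dense in $\HH(V)$.

We use H\"ormander's theorem \cite{H}: if $\psi-\ve|z|^2$ is plurisubharmonic and $f$ is a $\bar\partial$-closed $(0,1)$-form, then the equation $\bar\partial u=f$ has a solution with $\int|u|^2e^{-\psi}\lesssim\ve^{-1}\int|f|^2e^{-\psi}$, provided that the last integral is finite.

Let $W\in\HH(V_\theta)$. Suppose that for large $R$ we have weights $\psi_R\le V$ such that $\psi_R-cR^{-2}|z|^2$ is plurisubharmonic and $\psi_R\ge V_\theta-C$ on $B(0,2R)$. Let $\chi$ be a smooth function equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. Solving $\bar\partial u_R=W\bar\partial(\chi(z/R))$ with the weight $\psi_R+s\log(1+|z|^2)$, we get
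$$
\int\frac{|u_R|^2e^{-\psi_R}}{(1+|z|^2)^s}\,dm
\lesssim\int_{|z|>R}\frac{|W|^2e^{-V_\theta}}{(1+|z|^2)^s}\,dm\to0,\qquad R\to\infty .
$$
Thus, the functions $W\chi(z/R)-u_R\in\HH(\psi_R)$ tend to $W$ in $\HH(V)$.

First, take $\theta=1$ and $\psi_R=V_{1-R^{-2}}$. We obtain that $\bigcup_{\theta<1}\HH(V_\theta)$ is dense in $\HH(V)$.

Next, let $c/A<\theta<1$, $C_1=2+8A/c$, and $0<\delta\le\min(c/A,(1-\theta)/C_1)$. Put $l_R=30AR^2\log(|z|/(2R))$, and
$$
\phi_R=\begin{cases}\max(V,l_R),&|z|\le4R,\\ l_R,&|z|>4R.\end{cases}
$$
Since $l_R>V$ for $|z|=4R$, the function $\phi_R$ is plurisubharmonic. Furthermore, $\phi_R\le C_1(V-c|z|^2)$. Hence, the weights $\psi_R=V_{\theta-\delta}+\delta\phi_R$ satisfy the above conditions. Since $\phi_R$ grows logarithmically, $\HH(\psi_R)\subset\HH(V_{\theta-\delta/2})$. Therefore, $\HH(V_\theta)$ lies in the closure of $\HH(V_{\theta-\delta/2})$ in $\HH(V)$.

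Repeating this with the same $\delta$, we reach $\theta\le c/A$ in finitely many steps. Then $\HH(V_\theta)\subset\HH(2c|z|^2)$. The latter space has a radial weight, so the polynomials are dense in it, and it is continuously embedded into $\HH(V)$. This completes the proof.\qed

\end{document}
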